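\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rems}{Remarks}
\numberwithin{equation}{section}

\newcommand{\init}{\mathfrak{h}}
\newcommand{\noise}{\mathsf{k}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\khat}{\wh{\noise}}
\newcommand{\Fock}{\mathcal{F}}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Ito}{\mathcal{I}}
\newcommand{\Til}{\mathsf{T}}
\newcommand{\Comp}{\mathbb{C}}
\newcommand{\Rplus}{\mathbb{R}_+}
\newcommand{\Zplus}{\mathbb{Z}_+}
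\newcommand{\ve}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\les}{\leqslant}
\newcommand{\ges}{\geqslant}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\fl}[1]{\lfloor #1\rfloor_h}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sinc}{sinc}

\begin{document}

\title[Strong limits of quantum random walks]
{Cayley transforms and the strong limits\\ of quantum random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give necessary and sufficient conditions for scaled quantum random walks to converge strongly. The limit need not be known in advance, be isometric, or satisfy a quantum stochastic differential equation, and the noise may have any dimension. For contractive walks the conditions are expressed through a Cayley transform of the one-step operator. The method also yields a Lumer--Phillips theorem for all strongly continuous quantum stochastic contraction cocycles, a Stone theorem for the unitary ones, and a realisation of each as a limit of walks of the same kind. Repeated quantum interactions with unbounded coupling are treated as an application.
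\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The approximation of quantum stochastic (QS) evolutions by quantum random walks goes back to Parthasarathy and Lindsay (\cite{Par}, \cite{LiP}). It was developed for repeated interactions in \cite{AtP}, and on operator spaces in \cite{Bel}. Belton, Gnacik and Lindsay gave a short proof by semigroup decomposition (\cite{BGL}, Theorem 4.3). They assume that the components of the scaled one-step operators converge in norm to those of a bounded operator, and obtain strong convergence when the walks are contractive and the limit is isometric. Unbounded coefficients are allowed in the Trotter--Kato theorem of Bouten and van Handel (\cite{BvH}), recently extended to feedback networks in \cite{BoG}. That theorem starts from a given unitary cocycle with finite-dimensional noise, and characterises convergence to it through the generators of all of its associated semigroups.

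To decide from the walks alone whether they converge, and to what, one needs a description of the possible limits. Cocycles with bounded generators are well understood (\cite{HuL}, \cite{LW1}), but Journ\'e showed that a strongly continuous cocycle need not satisfy a QS differential equation (\cite{Jou}). Those which do are studied in \cite{Fa1} and \cite{LW3}, and holomorphic contraction cocycles have been classified by Lindsay and Sinha (see \cite{L2}). General cocycles have been characterised by compatibility conditions on families of semigroups (\cite{AcK}; see \cite{LW3}). To our knowledge, no description by a single generator has been available.

We settle both questions. Call an operator $F$ on $\init\ot\khat=\init\oplus(\init\ot\noise)$ a \emph{generator} if it is densely defined and maximal subject to the inequality
\begin{equation}\label{diss}
2\re\ip{\xi}{F\xi}+\norm{\Delta F\xi}^2\les0\qquad(\xi\in\Dom F),
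\end{equation}
where $\Delta$ projects onto the second summand. It is not required to be a block matrix. Generators are in one-to-one correspondence with strongly continuous contraction cocycles (Theorem~\ref{generation}). A Cayley transform identifies them in turn with the contractions
\begin{equation}\label{Phi}
\Phi=\begin{bmatrix}R-I&B\\A&D\end{bmatrix}\in B(\init\ot\khat)
\end{equation}
for which $R$ is injective.

A contractive walk with time step $h$ has such a transform $\Phi_h$ too, given by an explicit formula. Our main result (Theorem~\ref{main}) says that the walks converge strongly if and only if $\Phi_h$ converges in a weighted strong sense and the expected lifetimes of the walks converge to the least solution of a linear equation. The second condition is automatic unless the limit is \emph{explosive}, meaning that
\begin{equation}\label{explosion}
A^*(a\ot I_\noise)A=R^*a+aR
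\end{equation}
has a nonzero positive solution $a\in B(\init)$. This has the following consequences.
\begin{itemize}
\item Isometric walks converge strongly if and only if $\Phi_h$ converges weakly to a nonexplosive isometry $\Phi$ with $R$ injective (Corollary~\ref{isowalks}).
\item In the setting of \cite{BGL} the isometry hypothesis may be dropped when the noise is finite dimensional, and in general it may be replaced by a necessary and sufficient condition (Corollary~\ref{bounded}).
\item Strongly continuous unitary cocycles correspond to the unitaries $\Phi$, with $R$ injective, for which neither $\Phi$ nor $\Phi^*$ is explosive (Corollary~\ref{stone}). Each is a strong limit of unitary walks (Theorem~\ref{realisation}).
\end{itemize}
Theorem~\ref{stable} gives a less explicit criterion which covers arbitrary walks; outside the quasicontractive class we do not describe the limit by a generator. Our subject is strong convergence, and the assertions of \cite{BGL} on norm convergence of slices are not superseded.

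Several ideas are borrowed. The reduction to associated semigroups follows \cite{LW3}, \cite{BvH} and \cite{BGL}. The Cayley transform is that of Phillips (\cite{Phi}), in the form used in systems theory, where $F+\Delta$ would be called a scattering passive system node (\cite{ArN}, \cite{Sta}). Equation~\eqref{explosion} is a bounded form of the conservativity test for minimal quantum dynamical semigroups (\cite{Dav}, \cite{Fa2}). Its connection with isometry of solutions of QS differential equations, by induction on particle number, is due to Mohari and Fagnola (\cite{Moh}, \cite{Fa1}). That explosion can obstruct strong convergence of cocycles was observed in \cite{LW2}.

\medskip
\emph{Outline}. Section~\ref{s1} contains background and Section~\ref{s2} the criterion for arbitrary walks. The Cayley transform is introduced in Section~\ref{s3} and used to classify cocycles in Section~\ref{s4}. Section~\ref{s5} prepares for the main theorem, which is proved in Section~\ref{s6}. Sections~\ref{s7} and~\ref{s8} give realisations and an application.

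\medskip
\emph{Notation}. The Hilbert spaces $\init$ and $\noise$ are arbitrary, $\khat:=\Comp\oplus\noise$, and $\wh c:=(1,c)$ for $c\in\noise$. We fix total subsets $\Til'$ and $\Til$ of $\noise$ containing $0$. The map $u\mapsto u\ot\zeta$ is written $E_\zeta$ and its adjoint $E^\zeta$. We regard $\Delta$ and $\Delta^\perp:=I-\Delta$ as maps onto $\init\ot\noise$ and $\init$ when convenient. The symmetric Fock space over $L^2(\Rplus;\noise)$ is $\Fock$, with exponential vectors $\ve(f)$, vacuum $\Omega:=\ve(0)$ and truncations $\wt\ve(f):=(1,f,0,\ldots)$. For an interval $J$, $f_J:=1_Jf$ and $\Fock_J$ is the Fock space over $L^2(J;\noise)$.

The time step $h$ tends to zero through a subset of $]0,1]$, from which values bounded away from zero may be discarded, and $\fl t:=h\lfloor t/h\rfloor$. \emph{Convergence of functions of time is always locally uniform}. Processes $X^h$ converge \emph{strongly} if $X^h_t\xi$ converges in norm for all $\xi\in\init\ot\Fock$, and \emph{slicewise} if $E^\zeta X^h_t\xi$ converges in norm for all such $\xi$ and all $\zeta\in\Fock$.

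\section{Cocycles and embedded walks}\label{s1}

This section collects the background that we use; see \cite{L1} and \cite{BGL} for details.

A \emph{cocycle} is a locally bounded family $X_t\in B(\init\ot\Fock_{[0,t[})\ot I$ ($t\ges0$) with $X_0=I$ and $X_{r+t}=X_r\sigma_r(X_t)$, where $\sigma_r$ is the time shift. A locally bounded adapted family is a cocycle if and only if the operators
$P^{c,d}_t:=E^{\ve(c_{[0,t[})}X_tE_{\ve(d_{[0,t[})}$
form a semigroup for all $c,d\in\noise$ and
\begin{equation}\label{decomp}
E^{\ve(f_{[0,t[})}X_tE_{\ve(g_{[0,t[})}
=P^{f(t_0),g(t_0)}_{t_1-t_0}\cdots P^{f(t_{n-1}),g(t_{n-1})}_{t_n-t_{n-1}}
\end{equation}
whenever $0=t_0<\cdots<t_n=t$ and $f$, $g$ are constant on each $[t_j,t_{j+1}[$ (\cite{LW1}). These \emph{associated semigroups} determine $X$. If they are strongly continuous then $X$ is weakly continuous. It is then strongly continuous, as is $X^*$, because multiplying $X$ by the shift group of the two-sided Fock space gives a weakly continuous semigroup. The \emph{dual} of $X$ is the cocycle obtained from $X^*$ by time reversal; its $(c,d)$-associated semigroup is $(P^{d,c})^*$.

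Let $G_h\in B(\init\ot\khat)$ be given for each $h$, and write
\[
G_h=\begin{bmatrix}I+hK_h&\sqrt h\,M_h\\ \sqrt h\,L_h&C_h\end{bmatrix}
\quad\text{and}\quad
F_h:=\begin{bmatrix}K_h&M_h\\L_h&C_h-I\end{bmatrix}.
\]
Thus $F_h$ is the scaled operator $s_h(G_h-I)$ of \cite{BGL}. For $c,d\in\noise$ put
\[
K^d_h:=K_h+M_hE_d,\qquad L^d_h:=L_h+C_hE_d,\qquad K^{c,d}_h:=K^d_h+E^cL^d_h.
\]
Let $J_h:\init\ot\khat\to\init\ot\Fock_{[0,h[}$ be the isometry $u\ot\wh c\mapsto u\ot\wt\ve(h^{-1/2}c_{[0,h[})$. The \emph{embedded walk} generated by $G_h$ is
\[
X^h_t:=\prod^{\longrightarrow}_{0\les m<\lfloor t/h\rfloor}\sigma_{mh}(J_hG_hJ_h^*\ot I).
\]
If $f[m]$ denotes the mean of $f$ over $[mh,(m+1)h[$, then directly from the definition
\begin{equation}\label{ddecomp}
E^{\ve(f_{[0,nh[})}X^h_{nh}E_{\ve(g_{[0,nh[})}
=\prod^{\longrightarrow}_{0\les m<n}\big(I+hK_h^{f[m],g[m]}\big).
\end{equation}
Let $\Pi^h$ be the embedded walk generated by the identity. It consists of projections, and $X^h_t=\Pi^h_tX^h_t\Pi^h_t$. By \eqref{ddecomp}, $\norm{\Pi^h_tu\ve(f)}\to\norm{u\ve(f)}$ for step functions $f$, so $\Pi^h\to I$ strongly. If $G_h$ is isometric then $(X^h_t)^*X^h_t=\Pi^h_t$, so strong limits of isometric walks are isometric.

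Contraction processes which converge weakly to a strongly continuous isometric process converge strongly (\cite{BGL}, Lemma 4.2). We also need the discrete Trotter--Kato theorem, in the following form (\cite{Kat}, Section IX.3, with \cite{EnN}, Theorem III.4.9).

\begin{thm}\label{TK}
Let $Z_h$ be bounded operators on a Hilbert space such that $\norm{(I+hZ_h)^n}\les\mu(1+h\omega)^n$ for all $h$ and $n$, and let $\lambda>\omega\ges0$. Then $\norm{(\lambda-Z_h)^{-1}}\les\mu/(\lambda-\omega)$. The powers $(I+hZ_h)^{\lfloor t/h\rfloor}$ converge strongly if and only if $(\lambda-Z_h)^{-1}$ converges strongly to an operator with dense range. The limits are then a $C_0$-semigroup and the resolvent of its generator.
\end{thm}

The limit of the powers need not be assumed to be a $C_0$-semigroup. It is strongly continuous at $0$ because the powers equal $I$ for $t<h$. Hence $hZ_h\to0$ strongly, and the semigroup law follows.

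\section{Stable walks}\label{s2}

In this section we characterise strong convergence without assuming contractivity.

Call the walks \emph{stable} if $\mu:=\sup_{h,t}\norm{X^h_t}<\infty$. For our purpose this is only a normalisation. Indeed, if $X^h$ converges strongly then the uniform boundedness principle gives $\beta\ges0$ such that $\norm{X^h_t}\les e^\beta$ for $t\les2$ and small $h$. By submultiplicativity, the walks generated by $e^{-\beta h}G_h$, namely $e^{-\beta\fl t}X^h_t$, are stable.

For stable walks, \eqref{ddecomp} and the identity $X^h=\Pi^hX^h\Pi^h$ give
\begin{equation}\label{powerbound}
\norm{(I+hK^{c,d}_h)^n}\les\mu(1+h\omega_{c,d})^n,
\quad\text{where }\omega_{c,d}:=\tfrac12(\norm c^2+\norm d^2).
\end{equation}
In particular $R_h:=(\frac12-K_h)^{-1}$ exists. Given also a bounded, strongly continuous cocycle $X$, and $\norm d\les\frac12$, set
\[
Y^{h,d}_t:=X^h_tE_{\ve(d_{[0,\fl t[})}\quad\text{and}\quad Y^d_t:=X_tE_{\ve(d_{[0,t[})}.
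\]
These have norm $O(e^{t/8})$. They therefore define uniformly bounded operators $Y^{h,d}$ and $Y^d$ from $\init$ to $\HH:=L^2(\Rplus,e^{-t}\mathrm{d}t;\init\ot\Fock)$. Put
\[
S^d_h:=(Y^{h,d})^*Y^{h,d}\quad\text{and}\quad S^d:=(Y^d)^*Y^d.
\]
With $\eta:=(1,\sqrt h\,d)\in\khat$ and $\theta_{h,d}(a):=E^\eta G_h^*(a\ot I)G_hE_\eta$, induction shows that $(Y^{h,d}_{nh})^*Y^{h,d}_{nh}=\theta_{h,d}^n(I)$, so
\begin{equation}\label{Sh}
S^d_h=(1-e^{-h})\sum_{n\ges0}e^{-nh}\theta^n_{h,d}(I).
\end{equation}

\begin{thm}\label{stable}
Suppose that the walks are stable.
\begin{enumerate}
\item[(a)] They converge slicewise if and only if $R_h$ converges strongly to an operator with dense range and, for all $c\in\Til'$ and $d\in\Til$, the operators
\begin{equation}\label{jets}
\begin{gathered}
R_hE^cL_hR_h,\qquad R_hM_hE_dR_h,\\
R_h\big(E^cC_hE_d+E^cL_hR_hM_hE_d+M_hE_dR_hE^cL_h\big)R_h
\end{gathered}
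\end{equation}
converge strongly. The limit $X$ is then a strongly continuous cocycle, and $(I+hK_h^{c,d})^{\lfloor t/h\rfloor}\to P^{c,d}_t$ strongly for all $c,d\in\noise$.
\item[(b)] They converge strongly if and only if, in addition, $S^d_h\to S^d$ weakly whenever $\norm d<\frac12$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Write $P^{h,c,d}_t:=(I+hK_h^{c,d})^{\lfloor t/h\rfloor}$. By \eqref{ddecomp}, slicewise convergence implies strong convergence of every $P^{h,c,d}$.

Conversely, suppose that $P^{h,c,d}$ converges for $\norm c,\norm d\les\frac12$. Let $f$ and $g$ be step functions with values in this ball, and form $f^h$ and $g^h$ by moving each discontinuity $s$ to $\fl s$. Then $\ve(f^h)\to\ve(f)$ and $\ve(g^h)\to\ve(g)$. Up to a convergent scalar, $E^{\ve(f^h)}X^h_tE_{\ve(g^h)}$ is a product of a fixed number of the $P^{h,c,d}$, at times within $h$ of those in \eqref{decomp}, so it converges strongly. Stability and totality give slicewise convergence. The same calculation, now valid for all step functions, shows that the limit satisfies \eqref{decomp} with $C_0$-semigroups. It remains to relate convergence of the $P^{h,c,d}$ to \eqref{jets}.

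Let $\norm c,\norm d\les\frac12$. By \eqref{powerbound}, the holomorphic function $(z,w)\mapsto(\frac12-K_h^{\bar zc,wd})^{-1}$ is bounded by $4\mu$ on the closed unit bidisc. Its Taylor coefficients at $1$, $z$, $w$ and $zw$ are $R_h$ and the operators \eqref{jets}. Theorem~\ref{TK} and Cauchy's formula therefore give necessity. They also bound \eqref{jets} uniformly, so convergence of \eqref{jets} extends from $\Til'\times\Til$ to $\noise\times\noise$.

For sufficiency, substitute for $z$ and $w$ the matrices $\nu\ot I$ and $I\ot\nu$ on $\Comp^4$, where $\nu=\left[\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right]$. This substitution is multiplicative on power series and retains exactly the four coefficients above. It turns $K_h^{\bar zc,wd}$ into an operator $Z_h$ on $\init\ot\Comp^4$, and Cauchy's estimates give $\norm{(I+hZ_h)^n}\les4\mu(1+h/4)^n$. By hypothesis $(\frac12-Z_h)^{-1}$ converges strongly. The limit is triangular with diagonal entries $\lim R_h$, so it has dense range. By Theorem~\ref{TK}, the four coefficients of $P^{h,\bar zc,wd}_t$ converge strongly. Their sum
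\[
\wt P^h_t:=E^{\wt\ve(c_{[0,\fl t[})}X^h_tE_{\wt\ve(d_{[0,\fl t[})}
\]
thus converges to a strongly continuous function $\wt P_t$.

Divide $[0,\fl t[$ into $N$ intervals $I_j$ at the points $\fl{jt/N}$, and put $\eta_c:=\bigotimes_j\wt\ve(c_{I_j})$. Then
\[
E^{\eta_c}X^h_tE_{\eta_d}=\wt P^h_{|I_1|}\cdots\wt P^h_{|I_N|}\to(\wt P_{t/N})^N
\]
strongly as $h\to0$, while
\[
\norm{\ve(c_{[0,\fl t[})-\eta_c}^2\to e^{t\norm c^2}-(1+t\norm c^2/N)^N,
\]
and likewise for $d$. The last expression tends to $0$ as $N\to\infty$. By stability, $P^{h,c,d}_tu$ is locally uniformly Cauchy for each $u\in\init$.

(b) Slicewise convergence gives $Y^{h,d}\to Y^d$ weakly. Hence $S^d_h\to S^d$ weakly if and only if $Y^{h,d}\to Y^d$ strongly, and necessity follows by dominated convergence.

For sufficiency, let $\norm d<\frac12$, $T>1$ and $\xi=u\ve(d_{[0,T[})$. The hypothesis gives $\int_0^T\norm{(X^h_t-X_t)\xi}\rd t\to0$. For $r\in h\Zplus$ and $r+s\les T$, the cocycle identity gives $\norm{(X^h_{r+s}-X^h_r)\xi}\les\mu\norm{(X^h_s-I)\xi}$, and similarly for $X$. Thus
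\[
\norm{(X^h_r-X_r)\xi}\les\norm{(X^h_{r+s}-X_{r+s})\xi}+\mu\norm{(X^h_s-X_s)\xi}+2\mu\norm{(X_s-I)\xi}.
\]
Average over $s\in[0,\delta]$, and let $h\to0$ and then $\delta\to0$. This shows that $X^h_t\xi\to X_t\xi$ uniformly on $[0,T-1]$. Therefore $Y^{h,d}_tu\to Y^d_tu$ locally uniformly.

Now let $g$ be a step function with $\norm{g(\cdot)}<\frac12$. By stability and strong continuity of $X$, it suffices to show that $X^h_{t(h)}u\ve(g)\to X_tu\ve(g)$ whenever $t(h)\to t$ along a sequence of steps. The case $t=0$ is covered by the previous paragraph. Otherwise choose $0=t_0<\cdots<t_n=t$ with $g$ constant on each $[t_j,t_{j+1}[$. Put $r_j:=\fl{t_j}$ for $j<n$ and $r_n:=\fl{t(h)}$. Then $X^h_{t(h)}=V^h_0\cdots V^h_{n-1}$, where $V^h_j:=\sigma_{r_j}(X^h_{r_{j+1}-r_j})$ converges weakly to $V_j:=\sigma_{t_j}(X_{t_{j+1}-t_j})$.

If $f=g$ on $[t_j,t_{j+1}[$ and $v\in\init$, then $\norm{V^h_jv\ve(f)}\to\norm{V_jv\ve(f)}$, by the convergence of $Y^{h,d}$ for $d=g(t_j)$. Hence $V^h_j\to V_j$ strongly on the closed span of these vectors. That span contains $V_{j+1}\cdots V_{n-1}u\ve(g)$, so a telescoping sum completes the proof.
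\end{proof}

\section{Cayley transform}\label{s3}

In this section we develop the geometry of generators, as defined by \eqref{diss}.

For $\gamma=(u,x,v,y)$, with $u,v\in\init$ and $x,y\in\init\ot\noise$, set
\[
q(\gamma):=2\re\ip uv+\norm y^2-\norm x^2.
\]
For an operator $F$ on $\init\ot\khat$, let $\Gr(F)$ be the graph of $F+\Delta$, consisting of those $\gamma$ with $(F+\Delta)(u,x)=(v,y)$. Inequality \eqref{diss} says that this subspace is \emph{nonpositive}: $q\les0$ on it. For $h>0$ put
\[
\gamma^-_h:=(u-\tfrac h2v,\sqrt h\,x)\quad\text{and}\quad\gamma^+_h:=(u+\tfrac h2v,\sqrt h\,y).
\]
The map $\gamma\mapsto(\gamma^-_h,\gamma^+_h)$ is a linear homeomorphism and
\begin{equation}\label{diag}
\norm{\gamma^+_h}^2-\norm{\gamma^-_h}^2=h\,q(\gamma).
\end{equation}
So a subspace is nonpositive if and only if $\gamma^-_h\mapsto\gamma^+_h$ defines a contraction on some subspace of $\init\ot\khat$. It is maximal nonpositive if and only if this contraction is everywhere defined. The contraction for $h=4$ is denoted $\Phi$; thus
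\[
\Phi\gamma^-=\gamma^+,\quad\text{where }\gamma^-:=(\tfrac12u-v,x)\text{ and }\gamma^+:=(\tfrac12u+v,y).
\]
Its blocks are always named as in \eqref{Phi}.

\begin{lemma}\label{cayley}
An operator $F$ is a generator if and only if $\Gr(F)$ is maximal nonpositive. The map $F\mapsto\Phi$ is a bijection from the generators to the contractions \eqref{Phi} with $R$ injective. For any contraction \eqref{Phi}, $R$ is injective if and only if it has dense range, and
\begin{equation}\label{RA}
\norm{Rp}^2+\norm{Ap}^2\les2\re\ip p{Rp}\qquad(p\in\init).
\end{equation}
\end{lemma}

\begin{proof}
Inequality \eqref{RA} restates $\norm{\Phi(p,0)}\les\norm p$. The contraction $I-R$ has the same fixed vectors as its adjoint, so $\ker R=(\Ran R)^\perp$. The maximal nonpositive subspace belonging to $\Phi$ consists of the vectors
\begin{equation}\label{param}
\big(Rp+Bx,\ x,\ \tfrac12(Rp+Bx)-p,\ Ap+Dx\big),\qquad(p,x)\in\init\ot\khat.
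\end{equation}
It is the graph of an operator exactly when $R$ is injective, and its domain is dense exactly when $\Ran R$ is. These conditions are equivalent. In particular, every maximal nonpositive subspace containing the graph of a densely defined operator is itself a graph. The remaining claims follow.
\end{proof}

For a generator $F$ we call $\Phi$ its \emph{Cayley transform}, and write $G_h[F]$ for the contraction $\gamma^-_h\mapsto\gamma^+_h$. The identity
\[
\ip{\gamma'^{\,-}_h}{\gamma^+_h}-\ip{\gamma'^{\,+}_h}{\gamma^-_h}
=h\big(\ip{(u',x')}{(v,y)}-\ip{(v',y')}{(u,x)}\big)
\]
shows that $F^*$ is a generator and $G_h[F^*]=G_h[F]^*$. In particular, $F^*$ has Cayley transform $\Phi^*$.

For $d\in\noise$ let $\DD_d:=\{u\in\init:u\ot\wh d\in\Dom F\}$, and define operators on $\DD_d$ by
\[
(K^du,L^du):=(F+\Delta)(u\ot\wh d)\quad\text{and}\quad K^{c,d}:=K^d+E^cL^d.
\]
We abbreviate $K^0$ and $L^0$ to $K$ and $L$, and put $\xi_d(u):=(\frac12u-K^du,\,u\ot d)$. Thus
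\begin{equation}\label{xi}
\Phi\,\xi_d(u)=(\tfrac12u+K^du,\,L^du)\qquad(u\in\DD_d).
\end{equation}

\begin{lemma}\label{weyl}
Let $F$ be a generator and $c,d\in\noise$.
\begin{enumerate}
\item[(a)] The operator $K^{c,d}-\omega_{c,d}$ generates a contraction semigroup. In particular $\DD_d$ is dense.
\item[(b)] For each $\gamma=(u,x,v,y)\in\Gr(F)$ there is $u'\in\DD_d$ such that
\[
\norm{\gamma-(u',u'\ot d,K^du',L^du')}\les\kappa_d\norm{x-u\ot d}.
\]
The constant $\kappa_d$ is independent of $F$, and is bounded for bounded $d$.
\item[(c)] The vectors $\xi_d(u)$, for $\norm d\les\frac12$ and $u\in\DD_d$, are total in $\init\ot\khat$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $K$ is dissipative and, by \eqref{param}, $\frac12-K$ is surjective with inverse $R$. The Lumer--Phillips theorem gives (a) for $c=d=0$. Now consider
\[
w_{c,d}\gamma:=\big(u,\ x-u\ot d,\ v+E^cy-E^dx+\tfrac12(\norm d^2-\norm c^2)u,\ y-u\ot c\big).
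\]
This map is bounded and invertible, takes graphs to graphs, and preserves $q$, as one sees by expanding the squares. Hence $w_{c,d}\Gr(F)=\Gr(F')$ for a generator $F'$. The operator $K$ belonging to $F'$ is $K^{c,d}-\omega_{c,d}$, which proves (a).

For (b), let $x_0:=x-u\ot d$ and take $\gamma_0\in w_{0,d}\Gr(F)$ with $\gamma_0^-=(0,x_0)$. Then $\norm{\gamma_0}\les2\norm{x_0}$ by \eqref{param}, and $\gamma-w_{0,d}^{-1}\gamma_0$ has the required form. So $\kappa_d=2\norm{w_{0,d}^{-1}}$ will do.

For (c), the vectors $\xi_0(u)$ fill $\init\oplus0$, and each $\DD_d$ is dense.
\end{proof}

\emph{From now on each $G_h$ is a contraction}, unless otherwise stated. The quasicontractive case $\norm{G_h}\les e^{\beta h}$ reduces to this on replacing $G_h$ by $e^{-\beta h}G_h$. For $\gamma\in\Gr(F_h)$,
\[
0\ges\norm{G_h(u,\sqrt h\,x)}^2-\norm{(u,\sqrt h\,x)}^2=h\,q(\gamma)+h^2\norm v^2.
\]
So $F_h$ is a bounded generator. Its Cayley transform is
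\begin{equation}\label{Phih}
\Phi_h=\begin{bmatrix}R_h-I&B_h\\A_h&D_h\end{bmatrix}
=\begin{bmatrix}R_h-I&R_hM_h\\L_hR_h&C_h+L_hR_hM_h\end{bmatrix}.
\end{equation}

\begin{lemma}\label{approx}
Let $F$ be a generator and $d\in\noise$.
\begin{enumerate}
\item[(a)] Suppose that $\Delta^\perp(\Phi_h-\Phi)\to0$ strongly. For each $u\in\DD_d$ there are $u_h\to u$ such that $K^d_hu_h\to K^du$ and
\[
L^d_hu_h-L^du-\Delta(\Phi_h-\Phi)\xi_d(u)\to0.
\]
\item[(b)] Suppose that $(e_h)$ is bounded in $\init$ and $R_he_h\to0$. Then there are $w_h\to0$ such that $K^d_hw_h+e_h\to0$ and $L^d_hw_h\to0$.
\item[(c)] If $G_h=G_h[F]$ then $\norm{\Phi_h-\Phi}\les h/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $\gamma\in\Gr(F_h)$ with $\gamma^-=\xi_d(u)$. By \eqref{param},
\[
\gamma=\big(u,\ u\ot d,\ K^du,\ L^du+\Delta(\Phi_h-\Phi)\xi_d(u)\big)+o(1).
\]
Now apply Lemma~\ref{weyl}(b) to $F_h$.

(b) The vector $(R_he_h,0,\frac12R_he_h-e_h,A_he_h)$ lies in $\Gr(F_h)$. By \eqref{RA} it equals $(0,0,-e_h,0)+o(1)$. Apply Lemma~\ref{weyl}(b) again.

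(c) If $\gamma=(u,x,v,y)\in\Gr(F)$ then $(u-\frac h2v,x,v,y)\in\Gr(F_h)$. Therefore $(\Phi_h-\Phi)\gamma^-=\frac h4(\Phi_h-I)(v,0)$. Since $2v=\Delta^\perp(\gamma^+-\gamma^-)$, we have $\norm v\les\norm{\gamma^-}$.
\end{proof}

\section{Generation}\label{s4}

In this section we identify the slicewise limits of contractive walks, and deduce that every strongly continuous contraction cocycle has a generator.

\begin{thm}\label{slice}
The following are equivalent.
\begin{enumerate}
\item[(i)] The walks $X^h$ converge slicewise.
\item[(ii)] $R_h$ converges strongly to an injective operator, and $B_hE_d$, $R_hE^cA_h$ and $R_hE^cD_hE_d$ converge strongly for all $c\in\Til'$ and $d\in\Til$.
\item[(iii)] There is a generator $F$ such that $\Delta^\perp(\Phi_h-\Phi)\to0$ and $R_hE^c\Delta(\Phi_h-\Phi)\to0$ strongly, for all $c\in\noise$.
\end{enumerate}
In this case $\Phi_h\to\Phi$ weakly, and the limit of the walks is a strongly continuous contraction cocycle whose $(c,d)$-associated semigroup has generator $K^{c,d}$.
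\end{thm}

\begin{proof}
The operators \eqref{jets} are
\[
R_hE^cA_h,\qquad B_hE_dR_h\qquad\text{and}\qquad R_hE^cD_hE_dR_h+B_hE_dR_hE^cA_h.
\]
If $R_h$ converges strongly to an operator with dense range, then a bounded family $Z_h$ converges strongly if and only if $Z_hR_h$ does. So (i) and (ii) are equivalent, by Theorem~\ref{stable}(a) and Lemma~\ref{cayley}. Clearly (iii) implies (ii).

Assume (ii), and let $\Phi$ be the weak limit of $\Phi_h$ along an ultrafilter $\UU$ converging to $0$. It is the Cayley transform of a generator $F$, and $\Delta^\perp(\Phi_h-\Phi)\to0$ strongly. Fix $\xi\in\init\ot\khat$ and $c\in\noise$, and put $e_h:=E^c\Delta(\Phi_h-\Phi)\xi$. By (ii), boundedness and totality, $R_he_h$ converges in norm to some $e$. Since $e_h\to0$ weakly along $\UU$, \eqref{RA} gives
\[
\norm e^2\les\lim_\UU2\re\ip{e_h}{R_he_h}=0.
\]
This proves (iii). As $R$ is injective, (iii) determines $\Phi$. So $\Phi$ does not depend on $\UU$, and $\Phi_h\to\Phi$ weakly.

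Finally let $u\in\DD_d$. Take $u_h$ from Lemma~\ref{approx}(a), and $w_h$ from Lemma~\ref{approx}(b) with $e_h=E^c\Delta(\Phi_h-\Phi)\xi_d(u)$. Then
\[
u_h+w_h\to u\quad\text{and}\quad K^{c,d}_h(u_h+w_h)\to K^{c,d}u.
\]
For $\lambda>\omega_{c,d}$ the resolvents $(\lambda-K_h^{c,d})^{-1}$ are uniformly bounded and $\lambda-K^{c,d}$ is surjective. Hence they converge strongly to $(\lambda-K^{c,d})^{-1}$. Theorems~\ref{TK} and~\ref{stable}(a) now identify the associated semigroups.
\end{proof}

\begin{thm}\label{generation}
For each generator $F$ there is a unique strongly continuous contraction cocycle $X^F$ whose $(c,d)$-associated semigroup has generator
\[
K^{c,d}=E^{\wh c}(F+\Delta)E_{\wh d}\qquad(c,d\in\noise).
\]
The map $F\mapsto X^F$ is a bijection from the generators onto the strongly continuous contraction cocycles, and the dual of $X^F$ is $X^{F^*}$.
\end{thm}

\begin{proof}
By Lemma~\ref{approx}(c) and Theorem~\ref{slice}, the walks generated by $G_h[F]$ converge slicewise to such a cocycle. It is unique by \eqref{decomp}. The operators $K^{c,d}$ determine $\DD_d$, $K^d$ and $L^d$, and hence $\Phi$, by \eqref{xi} and Lemma~\ref{weyl}(c). So the map is injective.

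Let $X$ be any strongly continuous contraction cocycle. Regard $X_h$ as acting on $\init\ot\Fock_{[0,h[}$ and put $G_h:=J_h^*X_hJ_h$. The projection $\sigma_{mh}(J_hJ_h^*\ot I)$ commutes with $\sigma_{nh}(X_h)$ for $m\neq n$, so
\begin{equation}\label{compress}
X^h_t=\Pi^h_t\,X_{\fl t}\,\Pi^h_t.
\end{equation}
Thus $X^h\to X$ strongly, and Theorem~\ref{slice} shows that $X=X^F$ for some $F$.

Lastly, $E^{\wh c}(F^*+\Delta)E_{\wh d}\subset(K^{d,c})^*$. Both sides are semigroup generators, so they are equal, which identifies the dual.
\end{proof}

For bounded $F$, comparison of associated semigroups shows that $X^F$ is the solution of $\mathrm{d}X_t=X_t\rd\Lambda_F(t)$, $X_0=I$. The notation therefore agrees with that of \cite{BGL}.

\section{Explosion}\label{s5}

In this section we study the operators $S^d_h$ and $S^d$, which control the loss of norm in a slicewise limit. Throughout, $F$ is a generator, $X=X^F$ and $\norm d\les\frac12$. We abbreviate $S^0_h$ and $S^0$ to $S_h$ and $S$; these are discounted expected lifetimes in the vacuum.

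We use the abstract It\^o integral (see \cite{L1}). Regard $\Fock_{[0,s[}$ as a subspace of $\Fock$. For a locally square-integrable function $z_s\in\init\ot\Fock_{[0,s[}\ot\noise$, the vector $\Ito_t(z)$ is determined by
\[
E^{\ve(f)}\Ito_t(z)=\int_0^tE^{\ve(f)\ot f(s)}z_s\rd s.
\]
The map $\Ito_t$ is isometric from $L^2([0,t])$ and raises particle number by one. If $m_t=u\Omega+\int_0^tb_s\rd s+\Ito_t(z)$, with $b_s\in\init\ot\Fock_{[0,s[}$ locally integrable, then
\begin{equation}\label{ito}
\norm{m_t}^2=\norm u^2+\int_0^t\big(2\re\ip{m_s}{b_s}+\norm{z_s}^2\big)\rd s.
\end{equation}
For selfadjoint $a\in B(\init)$ define a quadratic form on $\DD_d$ by
\[
\LL^d(a)[u]:=2\re\ip u{aK^du}+\ip{L^du}{(a\ot I)L^du},
\]
and put $\LL:=\LL^0$. Relations involving $\LL^d$ are meant as forms on $\DD_d$. Note that $\LL(I)\les0$.

\begin{lemma}\label{lindblad}
For $u\in\DD_d$ and $t\ges0$,
\begin{equation}\label{rep}
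Y^d_tu=u\Omega+\int_0^tY^d_sK^du\rd s+\Ito_t\big((Y^d_\cdot\ot I)L^du\big).
\end{equation}
The same holds for $Y^{h,d}$, $K^d_h$ and $L^d_h$, with $u\in\init$ and $t\in h\Zplus$. Moreover
\begin{equation}\label{Seq}
\LL^d(S^d)=S^d-I,
\end{equation}
and, for $u\in\init$, $v=K^d_hu$ and $y=L^d_hu$,
\begin{equation}\label{Sheq}
2\re\ip u{S^d_hv}+h\ip v{S^d_hv}+\ip y{(S^d_h\ot I)y}=\frac{e^h-1}h\ip u{(S^d_h-I)u}.
\end{equation}
\end{lemma}

\begin{proof}
Let $f$ be a step function. Since $u$ lies in the domain of $K^{c,d}$ for every $c$, \eqref{decomp} shows that $E^{\ve(f)}Y^d_tu$ is continuous and piecewise $C^1$, with derivative $E^{\ve(f)}Y^d_t(K^d+E^{f(t)}L^d)u$. This gives \eqref{rep}. The discrete version follows from \eqref{ddecomp}, since $hK_h^{f[m],d}$ is the integral of $K_h^{f(s),d}$ over $[mh,(m+1)h[$.

Applying \eqref{ito} to \eqref{rep} and integrating against $e^{-t}$ gives \eqref{Seq}. By \eqref{Sh}, $\theta_{h,d}(S^d_h)-S^d_h=(e^h-1)(S^d_h-I)$, which is \eqref{Sheq}.
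\end{proof}

\begin{defn}
The generator $F$, or its Cayley transform, is \emph{explosive} if $\LL(a)=a$ for some nonzero positive $a\in B(\init)$.
\end{defn}

Putting $u=Rp$, so that $Ku=\frac12u-p$ and $Lu=Ap$, gives
\[
\ip u{au}-\LL(a)[u]=\big\langle p,\big(R^*a+aR-A^*(a\ot I)A\big)p\big\rangle.
\]
So the definition agrees with \eqref{explosion}. Part (a) of the next lemma, whose proof follows the usual construction of minimal semigroups, shows that $S$ is the least positive solution of
\begin{equation}\label{least}
R^*S+SR-A^*(S\ot I)A=R^*R.
\end{equation}

\begin{lemma}\label{minimal}
Let $a,b\in B(\init)$ be positive.
\begin{enumerate}
\item[(a)] If $\LL(b)\les b-I$ then $b\ges S$.
\item[(b)] Suppose that $\LL(a)=a$ and that, for each $\epsilon>0$, there is $N>0$ with $a\les NS+\epsilon I$. Then $a=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\pi_n$ project onto the vectors with fewer than $n$ particles, and put $S_{(n)}:=(Y^0)^*\pi_nY^0$. Then $S_{(0)}=0$ and $S_{(n)}\uparrow S$. Applying $\pi_{n+1}$ to \eqref{rep} before using \eqref{ito} gives
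\[
2\re\ip u{S_{(n+1)}Ku}+\ip{Lu}{(S_{(n)}\ot I)Lu}=\ip u{(S_{(n+1)}-I)u}\qquad(u\in\DD_0).
\]
Suppose that $b\ges S_{(n)}$. Then $z:=b-S_{(n+1)}$ satisfies $2\re\ip u{zKu}\les\ip u{zu}$ on $\DD_0$. So $e^{-t}\ip{P^{0,0}_tu}{zP^{0,0}_tu}$ is nonincreasing in $t$, with limit $0$. Thus $z\ges0$, and induction gives (a).

(b) Since $\LL(I)\les0$, the positive operator $b:=S+(\epsilon I-a)/N$ satisfies $\LL(b)\les b-I$. By (a), $a\les\epsilon I$.
\end{proof}

\begin{lemma}\label{compare}
For each $\epsilon>0$ there is $N>0$ such that, for all $h$ and all $\norm c,\norm d\les\frac12$,
\[
S^c_h\les NS^d_h+\epsilon I\quad\text{and}\quad R_h^*R_h\les NS_h+\epsilon I.
\]
\end{lemma}

\begin{proof}
Put $b^d_n:=(1+h\norm d^2)^{-n}\theta^n_{h,d}(I)$. These positive contractions decrease with $n$, because $\theta_{h,d}(I)\les(1+h\norm d^2)I$. The operator $b^d_n$ is the compression of $(X^h_{nh})^*X^h_{nh}$ by the embedded copy of $\psi^{\ot n}$, where $\psi$ is $(1,\sqrt h\,d)$ normalised. Since
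\[
\norm{\psi^{\ot n}-\wh0^{\,\ot n}}^2=2-2(1+h\norm d^2)^{-n/2}\les nh/4,
\]
we have $\norm{b^d_n-b^0_n}\les\sqrt{nh}$. Let $s>0$ and $n=\lfloor s/h\rfloor$. Then
\[
S^c_h\les\int_0^\infty e^{-3t/4}b^c_{\lfloor t/h\rfloor}\rd t\les sI+\tfrac43b^c_n\les(s+3\sqrt s)I+\tfrac43b^d_n,
\]
whereas $S^d_h\ges(1-e^{-s})b^d_n$. Next, $R_h=h\sum_m(1+h/2)^{-m-1}(I+hK_h)^m$, so
\[
\norm{R_hu}\les s\norm u+2\norm{(I+hK_h)^nu}\les s\norm u+2\ip u{b^0_nu}^{1/2}.
\]
Both claims follow on taking $s$ small.
\end{proof}

\section{Strong convergence}\label{s6}

In this section we prove the main theorem and draw its consequences.

\begin{thm}\label{main}
Let each $G_h$ be a contraction. The walks $X^h$ converge strongly if and only if there is a contraction $\Phi$ as in \eqref{Phi}, with $R$ injective, such that the following hold.
\begin{enumerate}
\item[(S1)] $R_h\to R$, $B_h\to B$, $(S_h\ot I)(A_h-A)\to0$ and $(S_h\ot I)(D_h-D)\to0$ strongly.
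\item[(S2)] $S_h$ converges weakly to the least positive solution $S$ of \eqref{least}.
\end{enumerate}
The limit is then $X^F$, where $F$ has Cayley transform $\Phi$. If $F$ is not explosive then \textup{(S1)} implies \textup{(S2)}.
\end{thm}

\begin{proof}
Call a bounded family $(e_h)$ in $\init\ot\noise$ \emph{negligible} if $(S_h\ot I)e_h\to0$. By Lemma~\ref{compare}, this is equivalent to $\ip{e_h}{(S^d_h\ot I)e_h}\to0$ for one, or every, $d$ with $\norm d\les\frac12$. It also implies that $(R_h\ot I)e_h\to0$. Condition (S1) says that $\Delta^\perp(\Phi_h-\Phi)\xi\to0$ and that $\Delta(\Phi_h-\Phi)\xi$ is negligible, for every $\xi$.

\emph{Necessity}. Suppose that $X^h$ converges strongly. By Theorem~\ref{slice} the limit is some $X^F$, and $\Delta^\perp(\Phi_h-\Phi)\to0$ strongly. Theorem~\ref{stable}(b) gives (S2).

Let $\norm d\les\frac12$ and $u\in\DD_d$, and take $u_h$ from Lemma~\ref{approx}(a). Subtract \eqref{rep} for $u$ from its discrete version for $u_h$, at time $\fl T$. All the terms other than the It\^o integrals cancel in the limit. Since $\Ito$ is isometric,
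\[
\int_0^{\fl T}\norm{(Y^{h,d}_s\ot I)L^d_hu_h-(Y^d_s\ot I)L^du}^2\rd s\to0\qquad(T>0).
\]
Also $Y^{h,d}_s\to Y^d_s$ strongly, $\norm{Y^{h,d}_s}\les e^{s/8}$, and $L^d_hu_h$ is bounded. Hence $(Y^{h,d}\ot I)(L^d_hu_h-L^du)\to0$ in $\HH\ot\noise$. So $L^d_hu_h-L^du$ is negligible, and therefore so is $\Delta(\Phi_h-\Phi)\xi_d(u)$. Lemma~\ref{weyl}(c) gives (S1).

\emph{Sufficiency}. Assume (S1), and assume either (S2) or that $F$ is not explosive. By Theorem~\ref{slice}, $X^h\to X^F$ slicewise, so $Y^{h,d}\to Y^d$ weakly. Fix an ultrafilter $\UU$ converging to $0$, and for $\norm d\les\frac12$ consider the weak limit
\[
a^d:=\lim_\UU\,(Y^{h,d}-Y^d)^*(Y^{h,d}-Y^d)=\lim_\UU S^d_h-S^d.
\]
By Theorem~\ref{stable}(b) it suffices to show that $a^d=0$ for $\norm d<\frac12$. We do this in three steps.

(1) Let $u\in\DD_d$ and take $u_h$ from Lemma~\ref{approx}(a). Then $u_h\to u$, $K^d_hu_h\to K^du$, and $L^d_hu_h-L^du$ is negligible. We may therefore pass to the limit along $\UU$ in \eqref{Sheq} for $u_h$. Subtracting \eqref{Seq} leaves
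\begin{equation}\label{harm}
\LL^d(a^d)=a^d.
\end{equation}

(2) Fix $d$ with $\norm d\les\frac12$. The operator $Y^{h,zd}-Y^{zd}$ is holomorphic in $z$ on a neighbourhood of the closed unit disc, and has norm at most $3$ on that disc. Write it as $\sum_mz^mZ_{h,m}$, where $\norm{Z_{h,m}}\les3$, and put $a_m:=\lim_\UU Z_{h,m}^*Z_{h,m}$. If every $a_m$ vanishes then $a^{zd}=0$ for $|z|<1$, as required.

Otherwise let $m$ be least such that $a_m\neq0$. The earlier coefficients tend strongly to zero along $\UU$. Hence $r^{-2m}a^{rd}\to a_m$ in norm as $r\downarrow0$. Given $u\in\DD_0$, Lemma~\ref{weyl}(b) provides $u_r\in\DD_{rd}$ with
\[
(u_r,K^{rd}u_r,L^{rd}u_r)\to(u,Ku,Lu)\quad\text{as }r\downarrow0.
\]
Evaluate \eqref{harm} for $rd$ at $u_r$, divide by $r^{2m}$ and let $r\downarrow0$. This gives $\LL(a_m)=a_m$, which is a contradiction if $F$ is not explosive.

(3) Suppose instead that (S2) holds. Given $\epsilon>0$, Lemma~\ref{compare} gives $N$ such that $S^{zd}_h\les NS_h+\epsilon I$ for $|z|=1$. Then $S^{zd}\les NS+\epsilon I$ too, by (S2) and weak lower semicontinuity of the norm. Cauchy's estimate yields
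\[
\norm{Z_{h,m}u}^2\les2N\ip u{(S_h+S)u}+4\epsilon\norm u^2\qquad(u\in\init).
\]
So $a_m\les4NS+4\epsilon I$. By Lemma~\ref{minimal}(b), $a_m=0$, which is again a contradiction.

The last claim of the theorem follows from sufficiency and necessity together.
\end{proof}

\begin{cor}\label{stone}
The cocycle $X^F$ is isometric if and only if $\Phi$ is isometric and $F$ is not explosive. It is unitary if and only if $\Phi$ is unitary and neither $F$ nor $F^*$ is explosive.
\end{cor}

\begin{proof}
Suppose that $\Phi$ is isometric and $F$ is not explosive. By \eqref{diag} each $G_h[F]$ is isometric. By Lemma~\ref{approx}(c) and Theorem~\ref{main}, the corresponding walks converge strongly to $X^F$, which is therefore isometric.

Conversely, let $X^F$ be isometric. Then $S^d=(1-\norm d^2)^{-1}I$, and \eqref{Seq} becomes $\LL^d(I)=\norm d^2I$. By \eqref{xi}, $\Phi$ preserves the norm of each $\xi_d(u)$. These vectors are total and lie in the kernel of the positive operator $I-\Phi^*\Phi$, so $\Phi$ is isometric. Since $S=I$, Lemma~\ref{minimal}(b) excludes explosion.

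The second claim follows by applying the first to the dual cocycle as well.
\end{proof}

\begin{cor}\label{isowalks}
\mbox{}
\begin{enumerate}
\item[(a)] If $X^F$ is isometric, then contractive walks converge strongly to $X^F$ if and only if $\Phi_h\to\Phi$ weakly.
\item[(b)] If each $G_h$ is isometric, then the walks converge strongly if and only if $\Phi_h$ converges weakly to a nonexplosive isometry $\Phi$ with $R$ injective.
\item[(c)] If each $G_h$ is unitary, then the walks and their adjoints converge strongly if and only if $\Phi_h$ converges weakly to a unitary $\Phi$, with $R$ injective, such that neither $\Phi$ nor $\Phi^*$ is explosive.
\end{enumerate}
\end{cor}

\begin{proof}
Contractions converging weakly to an isometry converge strongly, and strong convergence of $\Phi_h$ implies (S1). So (a) follows from Theorems~\ref{slice} and~\ref{main} and Corollary~\ref{stone}. Any limit in (b) is isometric and any limit in (c) is unitary. These parts therefore follow from (a) and Corollary~\ref{stone}, since weak convergence to a unitary cocycle implies strong convergence of the adjoints.
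\end{proof}

We now return to the setting of \cite{BGL}, weakening its hypothesis from norm to strong convergence.

\begin{cor}\label{bounded}
Suppose that $\norm{G_h}\les e^{\beta h}$, that $F=\left[\begin{smallmatrix}K&M\\L&C-I\end{smallmatrix}\right]$ is bounded, and that
\[
E^{\wh c}(F_h-F)E_{\wh d}\to0\text{ strongly}\qquad(c\in\Til',\ d\in\Til).
\]
Then the walks converge slicewise to the quasicontractive cocycle with stochastic generator $F$. They converge strongly if and only if $L_h\to L$ and $C_h\to C$ strongly. In particular, they always converge strongly when $\dim\noise<\infty$.
\end{cor}

\begin{proof}
Replacing $G_h$ by $e^{-\beta h}G_h$ and $F$ by $F-\beta\Delta^\perp$, we may take $\beta=0$. Since $K_h\to K$ strongly, $K$ is dissipative, $\norm{K_h}$ is bounded for small $h$, and $R_h\to R:=(\frac12-K)^{-1}$ strongly. Define $\Phi$ from $F$ by formula \eqref{Phih}. The components $E^{\wh c}\Phi_hE_{\wh d}$ converge strongly to those of $\Phi$. So $\Phi$ is a contraction, $F$ is a generator, and condition (iii) of Theorem~\ref{slice} holds.

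We have $\norm{Y^{h,0}_{nh}u}\ges(1-h\norm{K_h})^n\norm u$ for small $h$, and $\norm{Y^0_tu}\ges e^{-t\norm K}\norm u$. Thus $S$ and the $S_h$ are bounded below by a common positive multiple of $I$. So $F$ is not explosive, by Lemma~\ref{minimal}(b), and (S1) is equivalent to strong convergence of $A_h$ to $A$ and $D_h$ to $D$. The identities $L_h=A_h(\frac12-K_h)$ and $C_h=D_h-L_hB_h$ give the stated criterion.
\end{proof}

\begin{rems}
(i) The criterion of Corollary~\ref{bounded} can fail under the norm hypothesis of \cite{BGL}. Take $\init=\Comp$ and $G_h=1\oplus C_h$, for unitaries $C_h$ tending weakly to $0$.

(ii) The weight $S_h$ cannot be omitted from (S1). Let $\init=\ell^2(\Zplus)$ and $\noise=\Comp$, let $V_h$ be the $\lfloor1/h\rfloor$th power of the unilateral shift, and put
\[
Q_h:=I-V_hV_h^*\quad\text{and}\quad G_h:=\begin{bmatrix}\sqrt{1-h}\,Q_h&0\\ \sqrt h\,V_hQ_h&0\end{bmatrix}.
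\]
Then $R_h\to I$ strongly, $B_h=D_h=0$, $A_h=V_hQ_hR_h$ and $S_hV_h=(1-e^{-h})V_h$. So (S1) holds for $\Phi=0$, which is not explosive, and the walks converge strongly. However, $\norm{A_hu}\to\norm u$.

(iii) Corollary~\ref{isowalks}(a) also covers the larger particle spaces of \cite{BvH}. Let $V_h$ be any contraction on $\init\ot\Fock_{[0,h[}$, let $V^h$ be the process of ordered products of its shifts, and put $G_h:=J_h^*V_hJ_h$. As in \eqref{compress}, $X^h=\Pi^hV^h\Pi^h$, so $V^h$ and $X^h$ have the same weak limits. Hence $V^h$ converges strongly to an isometric cocycle $X^F$ if and only if $\Phi_h\to\Phi$ weakly.
\end{rems}

\section{Realisations}\label{s7}

In this section we remove the assumption of a bounded generator from the approximation of cocycles in \cite{BGL}, Theorem 7.4.

\begin{thm}\label{realisation}
Let $X=X^F$ be a strongly continuous contraction cocycle.
\begin{enumerate}
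\item[(a)] There are contractive walks with $X^h\to X$ and $(X^h)^*\to X^*$ strongly.
\item[(b)] If $X$ is isometric, coisometric or unitary, then so is each $G_h[F]$. The walks which these generate satisfy, respectively, $X^h\to X$ strongly, $(X^h)^*\to X^*$ strongly, or both.
\end{enumerate}
\end{thm}

\begin{proof}
Part (a) follows from \eqref{compress}. The first claim of (b) follows from Corollary~\ref{stone}, \eqref{diag} and the identity $G_h[F^*]=G_h[F]^*$. The walks converge weakly to $X$, by Lemma~\ref{approx}(c) and Theorem~\ref{slice}. Weak convergence to an isometric process is strong, which gives the second claim.
\end{proof}

The next example shows how far a unitary cocycle can be from satisfying a QS differential equation.

\begin{example}
Let $\noise=\Comp$ and $\init=L^2([0,1]^{\mathbb N})$, for the product of Lebesgue measures. Separating the first coordinate identifies $\init$ with $L^2([0,1];\init)$. Define $F$ by
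\[
\Gr(F):=\big\{(u,u(1),u',u(0)):u\in H^1([0,1];\init)\big\}.
\]
Integration by parts shows that $q$ vanishes on $\Gr(F)$. The equations $\frac12u\mp u'=p$ can be solved with any value at either endpoint, so $F$ is a generator and $\Phi$ is unitary.

The semigroup $P^{0,0}$ is the truncated left shift, and $LP^{0,0}_tu=u(t)$ for $t<1$. If $a\ges0$ and $\LL(a)=a$, then differentiating $e^{-t}\ip{P^{0,0}_tu}{aP^{0,0}_tu}$ gives
\[
\ip u{au}=\int_0^1e^{-t}\ip{u(t)}{au(t)}\rd t.
\]
By iteration, $a$ is dominated by multiplication by $\norm a\,e^{-(s_1+\cdots+s_n)}$, which tends to $0$ almost everywhere. So $F$ is not explosive. Nor is $F^*$, which is obtained from $F$ by reflecting every coordinate.

Thus $X^F$ is unitary, and is a strong limit of unitary walks. Yet $\DD_d=\{u\in H^1:u(1)=d\,u\}$, so $\DD_d\cap\DD_{d'}=\{0\}$ whenever $d\neq d'$.
\end{example}

\section{Repeated quantum interactions}\label{s8}

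In this section we give a practical test for convergence of the Cayley transforms and apply it to unbounded interactions. The test involves one range condition, for the vacuum, where \cite{BvH} uses a core for each pair $(c,d)$.

\begin{propn}\label{core}
Let each $G_h$ be a contraction. Suppose that $F_h\xi\to F_0\xi$ for all $\xi$ in a dense subspace $\DD$ of $\init\ot\khat$, and that
$\{\frac12u-\Delta^\perp F_0(u,0):(u,0)\in\DD\}$
is dense in $\init$. Then the closure $F$ of $F_0$ is a generator and $\Phi_h\to\Phi$ strongly. Hence $X^h\to X^F$ slicewise, and the convergence is strong if $F$ is not explosive.
\end{propn}

\begin{proof}
The subspace $\Gr(F_0)$ is nonpositive. The closure of $\{\gamma^-:\gamma\in\Gr(F_0)\}$ contains $\init\oplus0$, so it equals $\init\ot\khat$, as $\DD$ is dense. Thus the closure of $\Gr(F_0)$ is maximal nonpositive. Its domain is dense, so it is a graph, by the proof of Lemma~\ref{cayley}. Each $\gamma\in\Gr(F_0)$ is a limit of elements of $\Gr(F_h)$. Hence $\Phi_h\gamma^-\to\gamma^+=\Phi\gamma^-$ on a dense set of vectors $\gamma^-$. Now apply Theorems~\ref{slice} and~\ref{main}.
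\end{proof}

Let $H$ be a selfadjoint operator on $\init$, let $L$ be a closed, densely defined operator from $\init$ to $\init\ot\noise$, and let $W$ be a unitary on $\init\ot\noise$. Scattering, dipole interaction and free evolution, performed in turn, give the unitary
\[
G_h:=(e^{-ihH}\ot I_{\khat})\,e^{\sqrt h\,Q}\,(I\oplus W),\quad\text{where }Q:=\begin{bmatrix}0&-L^*\\L&0\end{bmatrix}
\]
is skewadjoint on $\Dom L\oplus\Dom L^*$.

\begin{thm}\label{rqi}
Suppose that $K_0:=-iH-\frac12L^*L$ is densely defined and that $\frac12-K_0$ has dense range; this is automatic if $H$ is bounded. Then the closure $F$ of
\[
F_0:=\begin{bmatrix}K_0&-L^*W\\L&W-I\end{bmatrix}\quad\text{on }\Dom K_0\oplus W^*\Dom L^*
\]
is a generator, and $X^h\to X^F$ slicewise. The walks converge strongly if and only if $F$ is not explosive.
\end{thm}

\begin{proof}
By the spectral theorem,
\[
e^{\sqrt h\,Q}=\cos(\sqrt h\,|Q|)+\sqrt h\,Q\sinc(\sqrt h\,|Q|),
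\]
where $|Q|=|L|\oplus|L^*|$ and $\sinc s=s^{-1}\sin s$. Hence $K_hu\to K_0u$ and $L_hu\to Lu$ for $u\in\Dom K_0$. Likewise $M_hx\to-L^*Wx$ and $C_hx\to Wx$ for $x\in W^*\Dom L^*$. Proposition~\ref{core} and Corollary~\ref{isowalks}(b) give the result.
\end{proof}

\begin{example}
Let $\init=\ell^2(\Zplus)$, $\noise=\Comp$, $H=0$, $W=I$ and $Le_n=(n+1)e_{n+1}$, on its maximal domain. The diagonal operator $a$ with entries $\prod_{m=1}^n(1+m^{-2})$ is bounded and satisfies $\LL(a)=a$. So these unitary walks do not converge strongly, although the noise is one-dimensional and $\Phi_h$ converges strongly. Condition (S2) therefore cannot be removed from Theorem~\ref{main}.
\end{example}

\end{document}
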